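\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{Filling wedges by pseudoholomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract. We consider pseudoholomorphic discs attached to a generic submanifold $E$ of arbitrary codimension in an almost complex manifold. We prove that they fill a wedge if one complex tangential curve is nondegenerate for a parallel transport involving the Nijenhuis tensor. This extends Tumanov's minimality theorem, in local and global form, to almost complex manifolds.

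\section{Introduction}

A general almost complex manifold carries no nonconstant holomorphic functions. It does carry many pseudoholomorphic discs, and after Gromov \cite{Gr} these became the main instrument for its study. A disc whose boundary lies on a real submanifold $E$ is called a {\it Bishop disc} of $E$. For the standard structure, the central fact about such discs is Tumanov's theorem \cite{Tu1}: if a generic manifold $E\subset\C^n$ is minimal at $p$, then its Bishop discs fill a wedge with edge $E$ at $p$. We establish an almost complex form of this theorem in every dimension and codimension.

Let $(M,J)$ be an almost complex manifold of complex dimension $n$, with Nijenhuis tensor
$$N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y].$$
Let $E\subset M$ be a submanifold of codimension $d\ge1$ which is {\it generic}, that is, $TE+JTE=TM|_E$. Put $H=TE\cap JTE$. A smooth map $\gamma:[0,1]\to E$ with $\gamma'\in H$ is a {\it complex tangential curve}. It need not be immersed.

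A covector $\theta\in T_q^*M$, $q\in E$, is {\it characteristic} if it vanishes on $JT_qE$. It is {\it Levi-null} if in addition $\theta([X,JX])=0$ for all sections $X$ of $H$. A field $\theta(r)$ of Levi-null covectors along $\gamma$ is {\it parallel} if
\begin{equation}\label{par}
\frac{d}{dr}\,\theta(T)=\theta\Big([X,T]+\frac12N(X,T)\Big)
\end{equation}
for every vector field $T$ on $E$. Here $X$ is any section of $H$ equal to $\gamma'(r)$ at $\gamma(r)$. We call $\gamma$ {\it degenerate} if it carries a nonzero parallel Levi-null field. Our principal result reads as follows.

\begin{theorem}\label{main}
Let $E$ be a $C^\infty$ generic submanifold of a $C^\infty$ almost complex manifold $(M,J)$, and let $\gamma$ be a nondegenerate complex tangential curve. Then for every point $p$ of $\gamma$ and every neighborhood $\mathcal U$ of $\gamma$ in $M$, the Bishop discs of $E$ contained in $\mathcal U$ fill a wedge with edge $E$ at $p$.
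\end{theorem}

The hypothesis has a geometric meaning. If $E$ lies in a hypersurface whose Levi form vanishes identically, then small Bishop discs stay in that hypersurface \cite{KS} and fill no wedge. An embedded curve $\gamma$ is degenerate exactly when $E$ lies, near $\gamma$, in a hypersurface with a defining function whose Levi form vanishes at the points of $\gamma$ (Proposition \ref{geom}).

The {\it orbit} of $p$ consists of the points reached from $p$ along piecewise integral curves of sections of $H$. Minimality at $p$ means that the orbit of $p$ in each of its neighborhoods in $E$ is open. Points of {\it finite Levi type} are defined in Section 2.2, by using the right side of (\ref{par}) in place of the Lie bracket. They include the points where the vectors $[X,JX]$ span $TE/H$.

\begin{corollary}\label{cor}
The Bishop discs of $E$ fill a wedge at $p$ in each of the following cases.
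\begin{itemize}
\item[(a)] The orbit of $p$ is open in $E$, and $N(H,TE)\subset H$ along $E$.
\item[(b)] The orbit of $p$ contains a point of finite Levi type.
\item[(c)] $E$ is a compact hypersurface without boundary, $n\ge2$, and there is a smooth strictly plurisubharmonic function near $E$.
\end{itemize}
\end{corollary}

Case (a), applied to small neighborhoods of $p$, contains Tumanov's theorem, and it imposes no integrability off $E$. Its global form is the counterpart, for attached discs, of the extension theorem conjectured by Tr\'epreau \cite{Tr} and proved in $\C^n$ by Merker \cite{Me} and J\"oricke \cite{Jo}.

For nonintegrable $J$, Sukhov and Tumanov \cite{ST1,ST2} obtained one-sided filling for hypersurfaces. Their theorem assumes that the Levi form is nonzero on a dense set and that no complex hypersurface in $E$ passes through $p$. The orbit of $p$ is then open, so case (b) applies. In higher codimension the results known to us give a single transverse direction: see the analogue of the Hill--Taiani theorem by Kruzhilin and Sukhov \cite{KS}, and \cite[Theorem 3.3]{ST2}. The proof in \cite{Tu1} does not carry over. As explained in \cite{ST1,ST2}, its notion of defect breaks down in an example of Ivashkovich and Rosay \cite{IR}.

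The statement has to change too. Examples in Section 3 show that minimality is neither sufficient nor necessary for wedge filling, even in CR dimension one. Our hypothesis is not necessary in general either. A third example shows that this cannot be avoided: no condition on the infinite jet of $J$ along $E$ is both necessary and sufficient.

The idea we take from \cite{ST1,ST2} is to differentiate a degeneracy shared by all nearby discs and to recognize the Levi form as the principal part of the result. It resembles Goh's condition in control theory \cite{Goh}. We carry it out for a single normal covector and for discs that need not be small. We then apply it to thin discs stretched along $\gamma$. In $\C^n$, thin discs are due to Tumanov \cite{Tu3}, and parallel transport along complex tangential curves goes back to \cite{Tr,Tu2}. Across a thin disc, the antilinear part of the linearized Cauchy--Riemann operator averages to zero on the Fourier mode that carries the normal derivative. This produces the term $\frac12N$ in (\ref{par}).

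\section{Preliminaries}

Here we fix notation and examine equation (\ref{par}). Manifolds, structures and vector fields are of class $C^\infty$.

\subsection{Almost complex structures}

A map $f$ of the variable $\zeta=s+it$ is $J$-holomorphic if
\begin{equation}\label{CR}
f_s+J(f)f_t=0.
\end{equation}
In coordinates where $J$ is close to the standard structure $J_{st}$, this is equivalent to
\begin{equation}\label{CRA}
\bar\partial f=A(f)\,\overline{\partial f},
\end{equation}
where $A$ is a smooth complex matrix function vanishing wherever $J=J_{st}$; see \cite{ST2}. The Levi form of a real function $\rho$ is $L(\rho)(X)=-d(J^*d\rho)(X,JX)$. In coordinates, $\partial_X$ denotes the derivative in the direction $X$. Since $J^2=-I$, the matrix $\partial_XJ$ anticommutes with $J$.

\subsection{Parallel covectors}

A characteristic covector vanishes on $H$ and is determined by its restriction to $TE$. Hence the right side of (\ref{par}) depends only on the value of $X$ at $\gamma(r)$, and the difference of the two sides is tensorial in $T$. For a section $T$ of $H$, the right side equals $\frac12\theta([X,T]+[JX,JT])$. By polarization this vanishes when $\theta$ is Levi-null.

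It therefore suffices to impose (\ref{par}) on sections of a fixed complement of $H$ in $TE$. This is a linear system of ordinary differential equations. It defines an invertible transport of characteristic covectors, compatible with reparametrization and reversal. A curve is degenerate if and only if some nonzero covector stays Levi-null under this transport. Concatenations of curves will be made smooth by stopping to infinite order at the joints.

Let $\mathcal L$ be the smallest $C^\infty(E)$-module of vector fields on $E$ with the following two properties, for all sections $X$ of $H$.
\begin{itemize}
\item $\mathcal L$ contains $X$ and $[X,JX]$.
\item If $T\in\mathcal L$, then $\mathcal L$ contains every vector field on $E$ congruent to $[X,T]+\frac12N(X,T)$ modulo $JTE$.
\end{itemize}
A point $q$ has {\it finite Levi type} if $\mathcal L$ spans $T_qE$. For $N=0$ this is the usual finite type condition.

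\begin{proposition}\label{geom}
An embedded complex tangential curve $\gamma$ is degenerate if and only if there is a real function $\rho$ near $\gamma$, vanishing on $E$, such that $d\rho\ne0$ and $L(\rho)=0$ on $T_qM$ at every point $q$ of $\gamma$.
\end{proposition}

\begin{proof}
Let $\rho$ vanish on $E$, and put $\Theta=J^*d\rho$. Expanding the exterior derivatives gives
$$\Omega(X,Y):=d\Theta(X,Y)+d\Theta(JX,JY)=2\,d\Theta(X,Y)-\Theta(N(X,Y)).$$
The form $\Omega$ is $J$-invariant and vanishes exactly where $L(\rho)$ does. For sections $X$ of $H$ and $T$ of $TE$,
$$\tfrac12\Omega(X,T)=X\Theta(T)-\Theta\big([X,T]+\tfrac12N(X,T)\big).$$
So $\Theta|_\gamma$ is Levi-null and parallel if and only if, along $\gamma$, the form $\Omega$ vanishes on $H\times H$ and on $\{\gamma'\}\times TE$. This proves the ``if'' part.

Conversely, given a nonzero parallel Levi-null field $\theta$, choose $\rho$ with $\Theta|_\gamma=\theta$. Let $y_1,\dots,y_d$ define $E$, and put $\Theta_j=J^*dy_j$. Along $\gamma$ we can write $\Omega|_{TE}=\sum\beta_j\wedge\Theta_j$ with $\beta_j(\gamma')=0$. If a function $l$ vanishes on $\gamma$, then adding $ly_j$ to $\rho$ changes $\Omega$ along $\gamma$ by $2(dl\wedge\Theta_j+dy_j\wedge J^*dl)$. We may therefore arrange that $\Omega|_{TE}=0$ along $\gamma$.

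Choose $T_k\in TE$ with $\Theta_j(T_k)=\delta_{jk}$. By $J$-invariance, the only remaining components of $\Omega$ form the symmetric matrix $\Omega(T_j,JT_k)$. They are removed by adding terms $c_{jk}y_jy_k$.
\end{proof}

\subsection{Normal form along a complex tangential curve}

We write $Z=(z,w)\in\C^d\times\C^{n-d}$ and $z=x+iy$. The corresponding parts of a vector $W$ are $W^z$ and $W^w$, and $e_1,\dots,e_n$ is the standard basis.

\begin{lemma}\label{normal}
Near an embedded complex tangential curve $\gamma$ there are coordinates in which
$$E=\{y=0\},\qquad \gamma(r)=re_n,\qquad J=J_{st}\ \text{ on }\gamma.$$
There are also real linear automorphisms $G(Z)$ of $\C^n$, smooth in $Z$ near $\gamma$, such that $GJ_{st}=JG$, $G=I$ on $\gamma$, and $G(Z)$ preserves $\R^d\times\C^{n-d}$ for $Z\in E$.
\end{lemma}

\begin{proof}
Along $\gamma$ choose a basis $T_1,\dots,T_d$ of a complement of $H$ in $TE$, and a complex basis $T_{d+1},\dots,T_n$ of $H$ with $T_n=\gamma'$. Parametrize a tubular neighborhood of $\gamma$ in $E$ by means of the vectors $T_j$, $j<n$, and $JT_j$, $j>d$. Then parametrize a tubular neighborhood of $E$ by means of $JT_1,\dots,JT_d$. This gives the coordinates.

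Extend the fields $T_j$ to $E$, keeping them in $TE$, and in $H$ for $j>d$. Then extend them off $E$. Put $Ge_j=T_j$ and $G(ie_j)=JT_j$.
\end{proof}

Note that $G(\{0\}\times\C^{n-d})=H$ on $E$.

\section{Bishop discs and wedges}

Our model of the closed disc $\overline\Delta$ is the half-plane $\{\Im\tau\ge0\}\cup\{\infty\}$, with the base point $\tau=0$ on the boundary $b\Delta$. Function spaces are transferred to it from the unit disc by a M\"obius map. The symbol $f(0)$ always means the value at the base point. We also use the strip
$$\Pi=\{\zeta=s+it:\ 0\le t\le1\},\qquad \tau=e^{\pi\zeta},$$
in which the base point is $s=-\infty$.

Take coordinates $(q,y)$ centered at $p$ in which $E=\{y=0\}$. A {\it wedge with edge $E$ at $p$} is a set $\{|q|<\varepsilon,\ |y|<\varepsilon,\ y\in\mathcal C\}$, where $\mathcal C\subset\R^d\setminus\{0\}$ is a nonempty open cone. A family of discs {\it fills a wedge} if the union of their images contains one. This property does not depend on the coordinates. For a $C^1$ map $f$ put
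$$\nu(f)=\frac{\partial (y\circ f)}{\partial\Im\tau}(0)\in\R^d .$$
The next reduction is standard; compare \cite{Tu1,ST2}.

\begin{proposition}\label{wedge}
Let $c_0\in\R^d\setminus\{0\}$. Let $f_{q,c}$ be Bishop discs depending continuously, in the $C^1$ norm, on $(q,c)\in E\times\R^d$ near $(p,c_0)$. If $f_{q,c}(0)=q$ and $\nu(f_{q,c})=c$, then these discs fill a wedge at $p$.
\end{proposition}

\begin{proof}
Write the value of $f_{q,c}$ at $\tau=i\varepsilon$ as $(\tilde q,\varepsilon\tilde c)$. As $\varepsilon\to0$, the continuous map $(q,c)\mapsto(\tilde q,\tilde c)$ tends to the identity, uniformly on a closed ball about $(p,c_0)$. By Brouwer's theorem its image contains a fixed smaller ball for all small $\varepsilon>0$. The corresponding points $(\tilde q,\varepsilon\tilde c)$ cover a wedge.
\end{proof}

In the following examples $M=\C^3$ has coordinates $z_1,z_2$ and $w=u+iv$, and
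$$E=\{\rho=0,\ y_2=0\},\qquad \rho=y_1-|w|^2 .$$
The structure $J$ has the $(1,0)$-forms $dz_1$, $dw$ and $\beta=dz_2-a\,d\bar w$, for a function $a(z_1,w)$. Its discs are the solutions of
$$\bar\partial z_1=\bar\partial w=0,\qquad \bar\partial z_2=a\,\overline{\partial w}.$$
We use $x_1,x_2,u,v$ as coordinates on $E$.
\medskip

\noindent{\bf Example 1.} Let $a=\bar z_1$, which gives the structure of \cite{IR}. Then $H$ is spanned by
$$X=\partial_u+2v\,\partial_{x_1}+2x_1\partial_{x_2},\qquad JX=\partial_v-2u\,\partial_{x_1}-2|w|^2\partial_{x_2}.$$
Since $[X,JX]=-4\partial_{x_1}$ and $[X,\partial_{x_1}]=-2\partial_{x_2}$, the manifold $E$ is minimal everywhere. Its CR structure is real analytic and integrable, having CR dimension one. But $z_2$ is harmonic on every disc, so all Bishop discs lie in $\{y_2=0\}$.
\medskip

\noindent{\bf Example 2.} Let $a=\rho$. Then $J=J_{st}$ on $E$, the function $x_2$ is constant on orbits, and $E$ is nowhere minimal. The field $Y=\partial_v-2u\,\partial_{x_1}$ lies in $H$, and $T=\partial_{x_1}$ is a nonzero multiple of $[Y,JY]$. We have $[Y,T]=0$, whereas
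$$\beta(N(Y,T))=4(d\beta)^{0,2}(Y,T)=-2i\,(d\bar z_1\wedge d\bar w)(Y,T)=2 .$$
So every point has finite Levi type, and the Bishop discs fill a wedge by Corollary \ref{cor}.
\medskip

\noindent{\bf Example 3.} Let $a=h(\rho)$, where $h$ is real, vanishes to infinite order at $0$, and has $h'(\rho)>0$ for $\rho>0$. For this example let $\zeta$ run over the unit disc, with base point $1$. Put $w=w_0+\xi(\zeta-1)$. The equations and the boundary conditions determine $z_1,z_2$ up to the free constants $x_1(1),x_2(1)$. We find
$$\rho=|\xi|^2(1-|\zeta|^2),\qquad \partial\bar\partial y_2=|\xi|^2h'(\rho)\Im(\xi\zeta).$$
Hence the radial derivative of $(\rho,y_2)$ at $1$ is $(-2|\xi|^2,\ c(|\xi|)\Im\xi)$, where $c$ is smooth and positive for $\xi\neq0$. As a function of $\xi$, this is locally invertible where $\Re\xi\ne0$. By Proposition \ref{wedge}, arbitrarily small discs fill a wedge at every point. For $J_{st}$ they lie in $\{y_2=0\}$, although $J$ and $J_{st}$ have the same infinite jet along $E$.
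\medskip

We shall deduce Theorem \ref{main} from the following coordinate statement, whose proof occupies Sections 4--6.

\begin{theorem}\label{key}
Let $\gamma$ be embedded and nondegenerate. Then, in the coordinates of Lemma \ref{normal}, every neighborhood of $\gamma$ contains a family of discs as in Proposition \ref{wedge}, with $p=\gamma(0)=0$.
\end{theorem}

\section{Variations of a Bishop disc}

We work in the coordinates of Lemma \ref{normal} and fix $0<\alpha<1$. Throughout this section $f\in C^{1+\alpha}(\overline\Delta)$ is a Bishop disc near $\gamma$ with $f(0)=0$.

\subsection{The linearized equation}

We write nearby maps as $f+G(f)W$. Since $E$ is linear, such a map is attached to $E$ if and only if $\Im W^z=0$ on $b\Delta$. The linearization of (\ref{CR}), multiplied by $G(f)^{-1}$, is
\begin{equation}\label{D}
DW=W_s+iW_t+b(f,f_s)W,
\end{equation}
where the real linear operator $b(Z,X)$ is given by
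\begin{equation}\label{b}
G\,b(Z,X)W=(\partial_XG)W+J(\partial_{JX}G)W+(\partial_{GW}J)JX .
\end{equation}
These formulas hold in any holomorphic coordinate $s+it$, and $DW$ transforms as the coefficient of a $(0,1)$-form. Its norms on $\Delta$ are taken in the unit disc coordinate.

Consider the operator $W\mapsto(DW,\ \Im W|_{b\Delta},\ \Re W(0))$ from $C^{1+\alpha}(\overline\Delta)$ to $C^\alpha(\overline\Delta)\times C^{1+\alpha}(b\Delta,\R^n)\times\R^n$. For $b=0$ it is an isomorphism, and the term with $b$ is compact. Hence it is an isomorphism whenever it is injective. In that case we call $f$ {\it regular}.

Let $f$ be regular. By the implicit function theorem, the nearby Bishop discs form a smooth Banach manifold with coordinates $(\Im W^w|_{b\Delta},\Re W(0))$. Evaluation at the base point is a submersion from this manifold to $E$. We denote its fiber over $0$ by $\mathcal A$.

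For $g\in C^{1+\alpha}(b\Delta,\R^n)$ with $g(0)=0$, let $W_g$ be the solution of
$$DW=0,\qquad \Im W|_{b\Delta}=g,\qquad W(0)=0,$$
and put $\Lambda(g)=\nu(W_g)$. Since $G(0)=I$, we have $\nu(G(f)W)=\nu(W)$ whenever $W(0)=0$. So the differential $d\nu$ of $\nu|_{\mathcal A}$ at $f$ is the restriction of $\Lambda$ to the data with $g^z=0$.

\begin{lemma}\label{est}
Let $f$ be regular, let $1<k<\infty$, and let $O'\Subset O$ be neighborhoods of $0$ in $\overline\Delta$. If $W\in C^{1+\alpha}(\overline\Delta)$ is real on $b\Delta$ and $W(0)=0$, then
$$\|W\|_{W^{1,k}(\Delta)}+\|W\|_{C^{1+\alpha}(O')}\le C\big(\|DW\|_{L^k(\Delta)}+\|DW\|_{C^\alpha(O)}\big).$$
\end{lemma}

\begin{proof}
The $L^k$ and local Schauder estimates for $\bar\partial$ with real boundary values give this inequality with $\|W\|_{L^k}$ added on the right. Suppose that this term cannot be dropped. By compactness we then obtain a nonzero $W\in W^{1,k}$, of class $C^1$ near $0$ and real on $b\Delta$, with $DW=0$ and $W(0)=0$. By elliptic regularity $W\in C^{1+\alpha}(\overline\Delta)$. This contradicts the regularity of $f$.
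\end{proof}

\subsection{The second variation}

For $a\in\{0\}\times\C^{n-d}$, the field $X=Ga$ is a section of $H$ on $E$. We put
$$\ell_a=\Re\big(G^{-1}[X,JX]\big):E\to\R^n .$$
Below, a compactly supported function on the side $t=0$ of $\Pi$ is extended by zero to the rest of $b\Delta$.

\begin{proposition}\label{second}
Let $f$ be regular, and suppose that $d\nu$ has constant rank near $f$ in $\mathcal A$. Let $\eta\in\R^d$ be orthogonal to the range of $d\nu$ at $f$. Then
$$\eta\cdot\Lambda\big(\chi(s)^2\,\ell_a(f)\big)=0$$
for every $a\in\{0\}\times\C^{n-d}$ and every real $\chi\in C_c^\infty(\R)$.
\end{proposition}

\begin{proof}
{\it Step 1: an oscillating variation.} Extend $\chi$ to a real function $\psi\in C_c^\infty(\Pi)$ vanishing near $t=1$. For large $\lambda$ put
$$V=\psi\,e^{i\lambda\zeta}a .$$
Let $f+G(f)W^\varepsilon$ be the curve in $\mathcal A$ with $\Im W^\varepsilon=\varepsilon\Im V$ on $b\Delta$. Denote the first two derivatives of $W^\varepsilon$ at $\varepsilon=0$ by $\dot W$ and $\ddot W$.

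Both $R=\dot W-V$ and $\ddot W$ are real on $b\Delta$ and vanish at the base point. Moreover, $DR=-DV=O(e^{-\lambda t})$ is supported in the support of $\psi$. By Lemma \ref{est}, for a fixed neighborhood $O$ of the base point,
\begin{equation}\label{R}
\|R\|_{L^\infty}+\|R\|_{W^{1,3}}+\|R\|_{C^{1+\alpha}(O)}\le C\lambda^{-1/3}.
\end{equation}
In particular $\nu(\dot W)\to0$ as $\lambda\to\infty$.

By the rank theorem there is a smooth function $F$ with $F\circ\nu=0$ near $f$ in $\mathcal A$ and $dF=\eta$ at $\nu(f)$. Differentiating twice in $\varepsilon$, we get
\begin{equation}\label{lim}
\eta\cdot\nu(\ddot W)=-d^2F\big(\nu(\dot W),\nu(\dot W)\big)\longrightarrow0 .
\end{equation}

{\it Step 2: the principal part.} From now on $G$, $J$ and their derivatives are evaluated at $f$. Put $v=G\dot W$ and $v^0=GV$. Differentiating (\ref{CR}) twice gives
$$D\ddot W=-G^{-1}\big(2(\partial_vJ)v_t+d^2J(v,v)f_t\big).$$
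By (\ref{R}), $D\ddot W\to0$ in $C^\alpha$ near the base point.

Let $o(1)$ denote terms tending to zero in $L^{4/3}(\Delta)$. The term with $d^2J$ is $O(|v|^2)=o(1)$. Replacing $v$ by $v^0$ in the other term causes an error
$$O\big(|R|\,|\nabla v^0|+|R|+|\nabla R|\big).$$
This is $o(1)$ by (\ref{R}), because $\|\nabla v^0\|_{L^{4/3}}\le C\lambda^{1/4}$. Finally, $v^0_t=-\lambda v^0+O(e^{-\lambda t})$. Hence
$$D\ddot W=2\lambda\,G^{-1}(\partial_{v^0}J)v^0+o(1).$$

The operator $G^{-1}(\partial_{v^0}J)G$ is antilinear. Therefore, for $\sigma\in\C$,
$$G^{-1}(\partial_{G(\sigma a)}J)G(\sigma a)=c_0|\sigma|^2+c_1\bar\sigma^2,$$
where $c_0,c_1$ are vector functions of $\zeta$ of class $C^{1+\alpha}$. Taking $\sigma=1$ and $\sigma=i$, we find, with $X=Ga$,
\begin{equation}\label{c0}
2Gc_0=(\partial_XJ)X+(\partial_{JX}J)JX .
\end{equation}
Thus
$$D\ddot W=2\lambda\psi^2\big(c_0e^{-2\lambda t}+c_1e^{-2i\lambda\bar\zeta}\big)+o(1).$$

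{\it Step 3: removing the principal part.} Put
$$U=\psi^2\Big(ic_0e^{-2\lambda t}+\frac i2\,c_1e^{-2i\lambda\bar\zeta}-\frac i2\,\bar c_1e^{2i\lambda\zeta}\Big).$$
Direct differentiation gives $DU=D\ddot W+o(1)$, and $U=0$ near the base point. On $t=0$ the last two terms of $U$ are conjugate. So the function
$$g:=\Im U|_{b\Delta}=\chi^2\Im(ic_0)$$
does not depend on $\lambda$. Lemma \ref{est} with $k=4/3$, applied to $\ddot W-U+W_g$, shows that $\nu(\ddot W)\to-\Lambda(g)$. By (\ref{lim}), $\eta\cdot\Lambda(g)=0$.

It remains to identify $g$. We have
$$J[X,JX]=J\big((\partial_XJ)X+(\partial_{JX}J)JX\big)-\partial_XX-\partial_{JX}(JX).$$
On $E$ the last two terms are tangent to $E$, since $E$ is linear. Apply $G^{-1}$ and take the imaginary part of the $z$-component. By (\ref{c0}) we obtain $\ell_a^z=2\Im(ic_0)^z$. So $\chi^2\ell_a(f)-2g$ has zero $z$-component, and $\eta\cdot\Lambda$ vanishes on such data by hypothesis.
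\end{proof}

\section{Thin discs}

We now construct discs of width $O(\delta)$ along $\gamma$ and compute $\Lambda$ for them as $\delta\to0$.

\subsection{The Cauchy--Riemann operator on the strip}

For a positive weight $\omega(s)$ and a function $h:\Pi\to\C^n$ put
$$\|h\|_\omega=\sup_s\ \omega(s)^{-1}\|h\|_{L^3([s,s+1]\times[0,1])},\qquad Ph(s)=\Re\int_0^1h(s,t)\,dt .$$

\begin{lemma}\label{strip}
Let $\log\omega$ have Lipschitz constant at most $\pi/2$, and let $\|h\|_\omega<\infty$. There is a unique $Y\in W^{1,3}_{loc}(\Pi)$, real on $b\Pi$, such that
$$Y_s+iY_t=h-Ph,\qquad PY=0,\qquad\|Y\|_\omega<\infty.$$
It satisfies $|Y|\le C\|h\|_\omega\,\omega$ and $\|\nabla Y\|_\omega\le C\|h\|_\omega$, with $C$ independent of $\omega$.
\end{lemma}

\begin{proof}
The functions $e^{i\pi kt}$, $k\in\mathbb Z$, form an orthonormal basis of $L^2((0,1),\C)$ over $\R$, and $P$ takes the coefficient with $k=0$. After reflection in the boundary, the problem becomes $Y_k'-\pi kY_k=h_k$ for $k\neq0$.

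The only solution with the allowed growth is obtained by integrating $e^{\pi k(s-s')}h_k(s')$ from $+\infty$ if $k>0$, and from $-\infty$ if $k<0$. Hence
$$\|Y(s,\cdot)\|_{L^2}\le C\int e^{-\pi|s-s'|}\,\|h(s',\cdot)\|_{L^2}\,ds'\le C\|h\|_\omega\,\omega(s).$$
The local $L^3$ estimate for $\bar\partial$, applied to the reflected function, and the Sobolev inequality give both bounds.
\end{proof}

\subsection{Construction of the discs}

Let $I_\delta=[0,1/\delta]$, and let $\hat s$ be the point of $I_\delta$ nearest to $s$. Put $\omega_0(s)=e^{-\pi|s-\hat s|/2}$ and $\tau_*=e^{\pi/\delta}$. The function
$$\varphi=\frac1\pi\log\frac{i+\tau}{i+\tau/\tau_*}$$
is holomorphic near $\overline\Delta$ and vanishes at the base point. Its derivative in $\zeta$ is
$$\varphi'=\frac{\tau}{\tau+i}-\frac{\tau}{\tau+i\tau_*}=\frac{i\tau(\tau_*-1)}{(\tau+i)(\tau+i\tau_*)}.$$
For $\Im\tau\ge0$ and $c>0$, the number $|\tau+ic|$ lies between $\max(|\tau|,c)$ and twice that. Therefore
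\begin{equation}\label{phi}
|\varphi-\hat s|\le C,\qquad|\varphi'|\le\omega_0^2,\qquad
|\varphi'-1|\le e^{-\pi s}+e^{-\pi(1/\delta-s)}\ \text{ for }s\in I_\delta .
\end{equation}

\begin{proposition}\label{thin}
There is a constant $C_0$ such that for every small $\delta>0$ there exists a Bishop disc $f=f_\delta\in C^\infty(\overline\Delta)$ with $f(0)=0$ and
\begin{equation}\label{th}
|f-\gamma(\delta\hat s)|\le C_0\delta,\qquad\|\nabla(f-\delta\varphi e_n)\|_{\omega_0}\le C_0\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
Cut off the matrix $A$ in (\ref{CRA}) away from $\gamma$. It is then globally Lipschitz, and $|A(Z)|\le C\dist(Z,\gamma)$. Let $K\ge1$ be a constant to be chosen, assume that $K\delta e^K\le1$, and put $\omega=\omega_0e^{K\delta\hat s}$. In this proof $C$ is independent of $K$ and $\delta$.

Given $h$, take $Y$ from Lemma \ref{strip} and put $u=Y+\int_{-\infty}^sPh$. Then $u_s+iu_t=h$, the function $u$ is real on $b\Pi$, it tends to zero as $s\to-\infty$, and
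\begin{equation}\label{u}
\|\nabla u\|_\omega\le C\|h\|_\omega,\qquad|u|\le\frac C{K\delta}\,e^{K\delta\hat s}\,\|h\|_\omega .
\end{equation}
The map $f=\delta(\varphi e_n+u)$ sends $b\Pi$ to $E$. It solves (\ref{CRA}) if and only if
$$h=\Psi(h):=2A(f)\,\overline{(\varphi'e_n+\partial u)} .$$

On the ball $\|h\|_\omega\le K\delta$, the estimates (\ref{phi}) and (\ref{u}) give
$$|A(f)|\le C\delta e^{K\delta\hat s},\qquad\|\varphi'e_n+\partial u\|_{\omega_0}\le C .$$
Using (\ref{u}) for differences as well, we obtain
$$\|\Psi(h)\|_\omega\le C\delta,\qquad\|\Psi(h_1)-\Psi(h_2)\|_\omega\le C\big(K^{-1}+\delta e^K\big)\|h_1-h_2\|_\omega .$$
Here $\delta e^K\le K^{-1}$. So for a fixed large $K$, the map $\Psi$ is a contraction of the ball. Its fixed point gives a map $f$ satisfying (\ref{th}). For small $\delta$ this map does not meet the region where $A$ was changed.

The bound on $\nabla u$ implies $\iint_\Pi|\nabla u|^3e^{\pi|s|}\,ds\,dt<\infty$. Hence $u\in W^{1,3}(\Delta)$, and $f(0)=0$. The graph of $f$ is a pseudoholomorphic map of class $W^{1,3}$. Its boundary lies in the smooth maximal totally real manifold
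$$\{(\tau,\ \delta\varphi(\tau)e_n+v):\ \tau\in b\Delta,\ v\in\R^n\}.$$
Such maps are smooth up to the boundary \cite[Theorem B.4.1]{MS}.
\end{proof}

We call a $C^{1+\alpha}$ Bishop disc with $f(0)=0$ {\it $\delta$-thin} if it satisfies (\ref{th}) with $2C_0$ in place of $C_0$. On the strip, the gradient of a function in $C^1(\overline\Delta)$ is bounded by $Ce^{-\pi|s|}$ times its norm. So every Bishop disc with $f(0)=0$ that is close enough to $f_\delta$ in $C^{1+\alpha}$ is $\delta$-thin.

\subsection{Transport along a thin disc}

Split the operator (\ref{b}) as $b=b^++b^-$, with $b^+$ complex linear and $b^-$ antilinear in $W$. Define real matrices $\Gamma(r)$ by
$$\Gamma(r)v=\Re\big(b^+(\gamma(r),e_n)v\big),\qquad v\in\R^n .$$

\begin{proposition}\label{transport}
For small $\delta$, every $\delta$-thin disc $f$ is regular. Fix a smooth map $\kappa:E\to\R^n$ and a real $\chi\in C_c^\infty(0,1)$, and put
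$$g=\delta\,e^{\pi s}\chi(\delta s)^2\,\kappa(f)\quad\text{on the side }t=0.$$
Then $\Lambda(g)=\mu(0)^z+O(\delta)$, uniformly in $f$, where $\mu:[0,1]\to\R^n$ solves
\begin{equation}\label{mu}
\mu'+\Gamma\mu=-\chi^2\,\kappa(\gamma),\qquad\mu(1)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $B=b(f,f_s)$ on $\Pi$. Let $B_0=\delta\,b(\gamma(\delta s),e_n)$ for $s\in I_\delta$, and $B_0=0$ otherwise. Since $\int\omega_0\le C/\delta$, the estimates (\ref{phi}) and (\ref{th}) yield
\begin{equation}\label{B}
\|B\|_{\omega_0}\le C\delta,\qquad\iint_\Pi|B|\le C,\qquad\iint_\Pi|B-B_0|\le C\delta .
\end{equation}

Let $W\in C^{1+\alpha}(\overline\Delta)$ satisfy $DW=0$, $\Im W|_{b\Delta}=g$ and $W(0)=0$. By the equation, $dW$ is complex linear at the base point. Near that point $W$ is real on $b\Delta$. Thus $W=c\tau+o(\tau)$ with $c\in\R^n$, and $\nu(W)=c^z$.

The function $Y=e^{-\pi\zeta}W$ is therefore bounded. It tends to $c$ as $s\to-\infty$ and to $0$ as $s\to+\infty$. It satisfies
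\begin{equation}\label{Y}
Y_s+iY_t+\widetilde BY=0,\qquad\widetilde B=B^++e^{-2\pi it}B^- .
\end{equation}
Put $m=PY$ and $S=\sup|Y|$, and extend $\kappa$ smoothly off $E$. The function
$$Y_1=Y-i\delta(1-t)\chi(\delta s)^2\kappa(f)$$
is real on $b\Pi$, and $PY_1=m$. By (\ref{th}), (\ref{B}) and (\ref{Y}), the function $h=(\partial_s+i\partial_t)Y_1$ has norm at most $C\delta(1+S)$ for the weight $\omega\equiv1$. Also $Ph=m'$. Applying Lemma \ref{strip} to $Y_1-m$, we get
\begin{equation}\label{Ym}
|Y-m|\le C\delta(1+S).
\end{equation}

Applying $P$ to (\ref{Y}) gives
$$m'=-\delta\chi(\delta s)^2\kappa(f(s,0))-P(\widetilde BY).$$
In this formula replace $Y$ by $m$, $B$ by $B_0$, and $f(s,0)$ by $\gamma(\delta s)$. By (\ref{th}), (\ref{B}) and (\ref{Ym}), the error has $L^1(\R)$ norm at most $C\delta(1+S)$. The antilinear part of $B_0$ contributes nothing, because $\int_0^1e^{-2\pi it}dt=0$. Up to this error, we thus have $m'=0$ outside $I_\delta$ and
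$$m'=-\delta\,\Gamma(\delta s)m-\delta\chi(\delta s)^2\kappa(\gamma(\delta s))\quad\text{on }I_\delta.$$
Since $m(+\infty)=0$, Gronwall's inequality and (\ref{Ym}) give
\begin{equation}\label{fin}
|Y(s,t)-\mu(\delta\hat s)|\le C\delta(1+S).
\end{equation}

If $\kappa=0$, then $\mu=0$, and all these estimates hold with $S$ in place of $1+S$. So $S\le C\delta S$, and $W=0$ for small $\delta$. This proves regularity. In general, (\ref{fin}) applied to $W=W_g$ shows that $S$ stays bounded as $\delta\to0$. Letting $s\to-\infty$, we obtain $c=\mu(0)+O(\delta)$.
\end{proof}

\section{The case of deficient rank}

We now show that if $d\nu$ has rank less than $d$ on all thin discs, then $\gamma$ is degenerate.

\begin{proof}[Proof of Theorem \ref{key}]
Suppose first that for arbitrarily small $\delta$ there is a $\delta$-thin disc at which $d\nu$ has rank $d$. Near such a disc, the map $f\mapsto(f(0),\nu(f))$ is a submersion from the manifold of Bishop discs to $E\times\R^d$. Its image contains a point $(0,c_0)$ with $c_0\ne0$. A local section through this point is the required family, and by (\ref{th}) it lies as close to $\gamma$ as we wish.

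Suppose now that the rank is less than $d$ at every $\delta$-thin disc, for all small $\delta$. Take a neighborhood of $f_\delta$ in $\mathcal A$ consisting of $\delta$-thin discs, and choose in it a disc at which the rank is maximal. The rank is constant near this disc. Let $\eta_\delta$ be a unit vector orthogonal to the range of $d\nu$ there. Along some sequence $\delta\to0$ we have $\eta_\delta\to\eta\neq0$.

Let $\kappa$ be one of the constant vectors $e_{d+1},\dots,e_n$ or one of the maps $\ell_a$, and let $g$ be as in Proposition \ref{transport}. Then $\eta_\delta\cdot\Lambda(g)=0$. For the constant vectors this holds by the choice of $\eta_\delta$. For $\ell_a$ it follows from Proposition \ref{second}, applied to the function $(\delta e^{\pi s})^{1/2}\chi(\delta s)$. In the limit we get $\eta\cdot\mu(0)^z=0$.

Let $\vartheta:[0,1]\to\R^n\setminus\{0\}$ solve
$$\vartheta'=\Gamma^{\mathsf T}\vartheta,\qquad\vartheta(0)=(\eta,0).$$
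By (\ref{mu}), $(\vartheta\cdot\mu)'=-\chi^2\,\vartheta\cdot\kappa(\gamma)$. Hence
$$0=\vartheta(0)\cdot\mu(0)=\int_0^1\chi^2\ \vartheta\cdot\kappa(\gamma)\,dr .$$
Since $\chi$ is arbitrary, $\vartheta^w=0$ and $\vartheta\cdot\ell_a(\gamma)=0$ on $[0,1]$. Define covectors along $\gamma$ by $\theta(v)=\vartheta\cdot\Re(G^{-1}v)$. The first identity says that $\theta$ is characteristic, and the second that it is Levi-null.

We check that $\theta$ is parallel. Let $W$ be a constant vector and $T=GW$. For any vector field $X$, formula (\ref{b}) reads
$$G\,b(Z,X)W=\partial_XT+J\partial_{JX}T+(\partial_TJ)JX=[X,T]+J[JX,T].$$
The field corresponding to $iW$ is $JT$, and $b^+W=\frac12(bW-i\,b(iW))$. Therefore
\begin{align*}
G\,b^+(Z,X)W&=\tfrac12\big([X,T]+J[JX,T]-J[X,JT]+[JX,JT]\big)\\
&=[X,T]+\tfrac12N(X,T)+J[JX,T].
\end{align*}
Take $W\in\R^n$, and let $X$ extend a section of $H$ equal to $\gamma'$ on $\gamma$. Then $T$ and $JX$ are tangent to $E$, so $\theta(J[JX,T])=0$. We obtain
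$$\frac d{dr}\theta(T)=\vartheta\cdot\Gamma W=\theta\big([X,T]+\tfrac12N(X,T)\big).$$
These fields $T$ span $TE$ modulo $H$, so $\theta$ is parallel by Section 2.2. Thus $\gamma$ is degenerate, contrary to the hypothesis.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $\gamma$ by the curve that first runs back from $p$ to $\gamma(0)$ and then follows $\gamma$. The new curve is still nondegenerate, so we may assume that $p=\gamma(0)$.

Consider $\widetilde E=\C\times E$ in $(\C\times M,\ J_{st}\oplus J)$ and the embedded complex tangential curve $\tilde\gamma(r)=(r,\gamma(r))$. The characteristic covectors of $\widetilde E$ are the pullbacks of those of $E$. Testing on vector fields lifted from $E$, we see that a parallel Levi-null field along $\tilde\gamma$ gives one along $\gamma$. So $\tilde\gamma$ is nondegenerate.

By Theorem \ref{key} and Proposition \ref{wedge}, the Bishop discs of $\widetilde E$ in $\C\times\mathcal U$ fill a wedge at $(0,p)$. We may take this wedge in product coordinates. The projections of these discs to $M$ are Bishop discs of $E$ in $\mathcal U$, and they fill a wedge at $p$.
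\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume that the discs fill no wedge at $p$. By Theorem \ref{main}, every complex tangential curve $\gamma$ starting at $p$ is degenerate. Let $V(\gamma)\ne0$ be the space of covectors at $p$ that stay Levi-null under transport along $\gamma$.

If $\gamma$ runs along $\gamma_1$, returns along it, and then follows $\gamma_2$, then $V(\gamma)=V(\gamma_1)\cap V(\gamma_2)$. Choosing $\gamma_1$ with $\dim V(\gamma_1)$ minimal, we find a covector $\theta_0\neq0$ that belongs to every $V(\gamma)$. Let $\Sigma$ be the set of all its transports. Every element of $\Sigma$ is Levi-null and has nonzero restriction to $TE$.

(a) Here the Nijenhuis term in (\ref{par}) vanishes. So transport along an integral curve of a section of $H$ is given, on $TE$, by the flow of that section. Hence $\theta_0$ annihilates $d\Phi^{-1}(H_{\Phi(p)})$ for every composition $\Phi$ of such flows. By Sussmann's theorem \cite{Su}, the orbit is an immersed submanifold whose tangent space at $p$ is spanned by these spaces. Since the orbit is open, $\theta_0$ vanishes on $T_pE$, a contradiction.

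(b) The vector fields annihilated by all elements of $\Sigma$ form a module. It contains $X$ and $[X,JX]$ for every section $X$ of $H$. Let $T$ belong to this module. Prolong any curve from $p$ by an integral curve of $X$. Then (\ref{par}) shows that $\Sigma$ annihilates $[X,T]+\frac12N(X,T)$. Thus $\Sigma$ annihilates $\mathcal L$, and no point of the orbit has finite Levi type, a contradiction.

(c) Let $u$ be strictly plurisubharmonic near $E$. The closure of the orbit of $p$ is compact and invariant under the flows of sections of $H$. Let $q$ be a maximum point of $u$ on this set. Then $du$ vanishes on $H_q$. For a section $X$ of $H$ with $X(q)\ne0$, we have at $q$
$$0<L(u)(X)=X^2u+(JX)^2u+du(J[X,JX])\le du(J[X,JX]).$$
So $[X,JX]\notin H$ at $q$, and hence at some nearby point of the orbit. Since $d=1$, that point has finite Levi type, and case (b) applies.
\end{proof}

\end{document}
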